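\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\HP}{\Ha\mathrm{P}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof that $\RP^7$ embeds in $\R^{11}$]{A vector field on $\CP^3$ and a short proof that $\RP^7$ embeds in $\R^{11}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
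We give a short proof of Gdesz's theorem that $\RP^7$ embeds smoothly in $\R^{11}$. It uses no $K$-theory, no spin structures and no classification of bundles: the theorem follows from one quaternionic formula and the fact that $\CP^3$ has Euler characteristic $4$. Independently, we derive Gdesz's classification of real spin bundles over $\CP^3$ from the splitting $\CP^3/\CP^1\simeq S^4\vee S^6$.
\end{abstract}
\maketitle

\section{Introduction}

In their study of rank two complex bundles over $\CP^3$, Atiyah and Rees \cite{AR} introduced a mod $2$ invariant coming from symplectic $K$-theory. Gdesz \cite{Gdesz} extended it by means of spin representations and obtained two theorems: a classification of the real spin bundles over $\CP^3$ and, as an application, a smooth embedding of $\RP^7$ in $\R^{11}$. Before that, a smooth embedding was known in $\R^{12}$, while the known embeddings in $\R^{11}$ were not smooth; see \cite[Section 1]{Gdesz} and \cite{ReesRP}. We reprove both theorems, each independently of the other.

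The classification occupies Sections \ref{sec:spheres} and \ref{sec:count}. A well-known splitting of $\CP^3/\CP^1$ reduces it to the classical description of bundles over $S^4$ and $S^6$. For rank at least seven, see also \cite[Proposition 2.1]{Shen}.

Our main contribution is the construction of the embedding in Sections \ref{sec:embedding} and \ref{sec:proofs}, which can be read on their own. From \cite{Gdesz} we keep the idea of viewing $\RP^7$ as the circle bundle of a plane bundle $\eta$ over $\CP^3$, and of looking for $\eta$ inside the normal bundle of $\CP^3\subset\R^9\subset\R^{11}$. Gdesz finds it there by classifying the possible complements and comparing two $\Spin(5)$-bundles in symplectic $K$-theory. We observe instead that \emph{every nonzero tangent vector of $\CP^3$ gives an injection of the fibre of $\eta$ into the normal space}. A vector field with a single zero therefore solves the problem away from one point. The obstruction at that point is divisible by $\chi(\CP^3)=4$, and it lies in a group annihilated by $4$. The outside results used are the Poincar\'e--Hopf theorem, the tubular neighbourhood theorem, and the groups $\pi_5(S^3)\cong\pi_5(S^4)\cong\Z/2$.

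Two other ingredients are not new. The existence of an embedding $\CP^3\subset\R^9$ goes back to James \cite{James}; we realize one as an adjoint orbit, a device used by Rees \cite{ReesLie} to embed Lie groups (see also \cite{WW}). The decomposition of tangent vectors in Section \ref{sec:proofs} is the usual one into vertical and horizontal parts for the twistor fibration $\CP^3\to\HP^1$.

Throughout, $\C^4$ is the space $\Ha^2$ of quaternionic column vectors, with $\C=\R+\R i$ acting on the right. Thus the points of $\CP^3$ are the lines $\ell=v\C$ with $v\in S^7\subset\Ha^2$.

\section{Reduction to bundles over spheres}\label{sec:spheres}

For $n\geq3$ and $d=4,6$, the $\Spin(n)$-bundles over $S^d$ correspond by clutching to the elements of $\pi_{d-1}\Spin(n)=\pi_{d-1}\SO(n)$. The Pontrjagin and Euler numbers are additive on these groups. We quote the following classical facts.

\begin{Prop}\label{prop:classical}\leavevmode
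\begin{enumerate}
\item[(a)] The group $\pi_5\SO(n)$ is $\Z/2$, $(\Z/2)^2$, $\Z/2$, $\Z$ for $n=3,4,5,6$ respectively, and is zero for $n\geq7$.
\item[(b)] For $u\in S^3$ and $q\in\Ha$ put $f_{a,b}(u)q=u^aqu^b$. Then $(a,b)\mapsto[f_{a,b}]$ is an isomorphism $\Z^2\to\pi_3\SO(4)$. The group $\pi_3\SO(3)\cong\Z$ is generated by $f_{1,-1}$ acting on $\im\Ha$. For $n\geq5$ the map $\pi_3\SO(4)\to\pi_3\SO(n)\cong\Z$ is onto.
\item[(c)] The bundle over $S^4$ defined by $f_{a,b}$ has $p_1=\pm2(a-b)$ and $e=\pm(a+b)$, with signs depending only on orientation conventions.
\end{enumerate}
\end{Prop}

Part (a) follows from Bott's tables \cite{Bott}, since $\Spin(n)$ is $\Sp(1)$, $\Sp(1)^2$, $\Sp(2)$, $\SU(4)$ for $n=3,4,5,6$. For (b) see \cite[\S\S22--23]{Steenrod}. In (c) the value of $p_1$ is \cite[Lemma 3]{Milnor}, and the Euler number is, up to sign, the degree of $u\mapsto f_{a,b}(u)1$.

\begin{Lem}\label{lem:wedge}
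There is a map $\CP^3\to S^4\vee S^6$ which is an isomorphism on $H^4$ and $H^6$ and which, for every $n\geq3$, induces a bijection
\[
\pi_3\SO(n)\times\pi_5\SO(n)\longrightarrow[\CP^3,B\Spin(n)].
\]
\end{Lem}

\begin{proof}
Take $\CP^1=P(\Ha\oplus0)$ and $\CP^2=P(\Ha\oplus\C)$. The map $\CP^3\to\HP^1$, $\ell\mapsto\ell\Ha$, collapses $\CP^1$ and sends the remaining points $(q,1)\C$ of $\CP^2$ bijectively to the remaining points $(q,1)\Ha$ of $\HP^1$. Hence $\CP^3/\CP^1=S^4\cup e^6$ retracts onto $\CP^2/\CP^1=S^4$. The $6$-cell is therefore attached by a null-homotopic map, and $\CP^3/\CP^1\simeq S^4\vee S^6$.

The quotient map $\CP^3\to\CP^3/\CP^1$ is an isomorphism on $H^4$ and $H^6$. The space $B=B\Spin(n)$ is $3$-connected, so base points may be ignored. By the Puppe sequence, the map $[\CP^3/\CP^1,B]\to[\CP^3,B]$ is onto because $\pi_2B=0$, and its fibres are the orbits of the group $\pi_3B=0$.
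\end{proof}

\section{Counting real spin bundles over \texorpdfstring{$\CP^3$}{CP3}}\label{sec:count}

Write $H$ for the tautological line bundle over $\CP^3$ and put $x=c_1(H)$. The classes $p_1$ and $e$ of a $\Spin(n)$-bundle are those of the associated oriented $n$-plane bundle.

\begin{Thm}[{cf.\ \cite[Theorem 3.2]{Gdesz}}]\label{thm:count}
Let $k,l\in\Z$. The following table gives the number of isomorphism classes of $\Spin(n)$-bundles over $\CP^3$ with the indicated characteristic classes, and it accounts for all $\Spin(n)$-bundles with $n\geq2$.
\[
\begin{array}{c|l|l}
n&\text{characteristic classes}&\text{number of bundles}\\ \hline
2&p_1=4k^2x^2&2\text{ if }k\neq0,\text{ and }1\text{ if }k=0\\
3&p_1=4kx^2&2\\
4&p_1=2kx^2,\ e=lx^2&4\text{ if }k\equiv l \bmod 2,\text{ and }0\text{ otherwise}\\
5&p_1=2kx^2&2\\
6&p_1=2kx^2,\ e=2lx^3&1\\
\geq7&p_1=2kx^2&1
\end{array}
\]
\end{Thm}

\begin{proof}
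The group $\Spin(2)$ is a circle which covers $\SO(2)$ twice. Its bundles correspond to the classes $mx\in H^2(\CP^3;\Z)$ and have $e=2mx$ and $p_1=4m^2x^2$. This gives the first row.

Let $n\geq3$. By Lemma \ref{lem:wedge}, a bundle is a pair $(\alpha,\beta)\in\pi_3\SO(n)\times\pi_5\SO(n)$. Its classes of degree $4$ are those of $\alpha$, and its classes of degree $6$ are those of $\beta$. Parts (b) and (c) of Proposition \ref{prop:classical} give bijections
\begin{align*}
p_1&\colon\pi_3\SO(3)\to4\Z,\\
(p_1,e)&\colon\pi_3\SO(4)\to\{(2k,l):k\equiv l\bmod2\},\\
p_1&\colon\pi_3\SO(n)\to2\Z\qquad(n\geq5).
\end{align*}
So the classes of degree $4$ determine $\alpha$ and take exactly the stated values. For $n\neq6$, part (a) counts the choices of $\beta$. For $n=6$, the exact sequence $\pi_6(S^6)\to\pi_5\SO(6)\to\pi_5\SO(7)=0$ shows that $TS^6$ generates $\pi_5\SO(6)\cong\Z$. Its Euler number is $2$, so $e\colon\pi_5\SO(6)\to2\Z$ is a bijection.
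\end{proof}

\begin{Rem}
The exception $k=0$ for $n=2$ and the parity condition for $n=4$ are missing from the statement in \cite{Gdesz}. The proof shows that both are needed; the second also follows from \cite[Lemma 2.4]{Gdesz}.
\end{Rem}

\section{Embedding \texorpdfstring{$\RP^7$}{RP7} smoothly in \texorpdfstring{$\R^{11}$}{R11}}\label{sec:embedding}

Let $\eta$ be the real plane bundle over $\CP^3$ with fibres $\eta_\ell=\ell\otimes_\C\ell$. The map $v\mapsto v\otimes v$ from $S^7$ to the unit circle bundle $S(\eta)$ is the squaring map on each circle fibre. It therefore induces a diffeomorphism
\[
\RP^7\cong S(\eta).
\]
We need two facts of quaternionic linear algebra, which are verified in Section \ref{sec:proofs}. Let $\mathfrak{sp}(2)\cong\R^{10}$ be the space of quaternionic $2\times2$ matrices with $A^*=-A$, where $*$ denotes the conjugate transpose. Give it the inner product $\langle A,B\rangle=\re\tr(A^*B)$.

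\begin{Lem}\label{lem:orbit}
The formula $\mu(v\C)=v\,i\,v^*$, for $v\in S^7$, defines a smooth embedding of $\CP^3$ in the unit sphere $S^9\subset\mathfrak{sp}(2)$. Its normal bundle $N$ has fibres
\[
N_{v\C}=\{A\in\mathfrak{sp}(2):Av=0\}.
\]
\end{Lem}

\begin{Lem}\label{lem:formula}
To each tangent vector $\tau\in T_\ell\CP^3$ one can assign a real linear map $\Phi_\tau\colon\eta_\ell\to N_\ell\oplus\C$, continuously in $(\ell,\tau)$, so that $\Phi_\tau$ is injective whenever $\tau\neq0$.
\end{Lem}

The topological part of the argument is the next proposition. In it, $\C$ also denotes the trivial real plane bundle.

\begin{Prop}\label{prop:mono}
There is a smooth monomorphism of real bundles $\eta\to N\oplus\C$.
\end{Prop}

\begin{proof}
Let $V$ be the space of injective linear maps $\R^2\to\R^5$. It deformation retracts onto the Stiefel manifold of orthonormal $2$-frames in $\R^5$, which is an $S^3$-bundle over $S^4$. So $V$ is simply connected, and there is an exact sequence
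\[
\pi_5(S^3)\longrightarrow\pi_5(V)\longrightarrow\pi_5(S^4).
\]
Both outer groups have order two \cite{Toda}. Hence $4\,\pi_5(V)=0$.

Recall that $T_\ell\CP^3=\Hom_\C(\ell,\ell^\perp)$. Let $J$ be a complex endomorphism of $\C^4$ with a single Jordan block, and let $X(\ell)$ be $J|_\ell$ followed by the orthogonal projection to $\ell^\perp$. The vector field $X$ vanishes only at the unique eigenline $\ell_0$ of $J$. By the Poincar\'e--Hopf theorem, its index there is $\chi(\CP^3)=4$. By Lemma \ref{lem:formula}, $\Phi_X$ is a monomorphism $\eta\to N\oplus\C$ away from $\ell_0$.

Choose a closed coordinate ball $D\subset\R^6$ with centre $0=\ell_0$. Over $D$, trivialize the tangent bundle using the coordinates, and trivialize $\eta$ and $N\oplus\C$ in any way. Then $\Phi$ becomes a continuous map
\[
\varphi\colon D\times(\R^6\setminus0)\longrightarrow V,
\]
and on $\partial D=S^5$ the monomorphism $\Phi_X$ becomes $y\mapsto\varphi(y,X(y))$. The maps $y\mapsto\varphi(ry,X(y))$, $0\leq r\leq1$, form a homotopy between this map and the composite
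\[
S^5\xrightarrow{\ X\ }\R^6\setminus0\xrightarrow{\ \varphi(0,\,\cdot\,)\ }V.
\]
The first arrow has degree $4$, so the composite represents an element of $4\,\pi_5(V)=0$. Thus $\Phi_X|_{\partial D}$ extends to a monomorphism over $D$. Together with $\Phi_X$ outside $D$, this gives a continuous monomorphism over $\CP^3$. Injectivity is an open condition and $\CP^3$ is compact, so any sufficiently close smooth section of $\Hom_\R(\eta,N\oplus\C)$ is again a monomorphism.
\end{proof}

\begin{Thm}[{\cite[Theorem 4.5]{Gdesz}}]\label{thm:embedding}
The manifold $\RP^7$ embeds smoothly in $\R^{11}$.
\end{Thm}

\begin{proof}
Remove from $S^9$ a point outside $\mu(\CP^3)$. Lemma \ref{lem:orbit} then gives an embedding $\CP^3\subset\R^9\subset\R^9\times\C=\R^{11}$ with normal bundle $N\oplus\C$. By the tubular neighbourhood theorem, the total space of this bundle is diffeomorphic to an open subset of $\R^{11}$. With Proposition \ref{prop:mono} we obtain smooth embeddings
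\[
\RP^7\cong S(\eta)\hookrightarrow N\oplus\C\hookrightarrow\R^{11}.\qedhere
\]
\end{proof}

\section{Verification of Lemmas \ref{lem:orbit} and \ref{lem:formula}}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:orbit}}
The matrix $viv^*$ is skew-Hermitian and has norm one. It does not change when $v$ is replaced by $v\lambda$ with $\lambda\in\C$, $|\lambda|=1$. So $\mu$ is a well-defined smooth map to $S^9$.

A solution $z\in\Ha^2$ of $(viv^*)z=zi$ must have the form $vq$ with $q\in\Ha$, and the equation then says $iq=qi$, that is, $q\in\C$. The line $v\C$ can thus be recovered from $viv^*$, so $\mu$ is injective. The group $\Sp(2)$ acts transitively on $\CP^3$ and $\mu(g\ell)=g\mu(\ell)g^{-1}$, so $\mu$ has constant rank. An injective map of constant rank on a compact manifold is an embedding.

Suppose that $A\in\mathfrak{sp}(2)$ and $Av=0$. Then $A^*v=0$ and $v^*A^*=0$, so for every $u\in\Ha^2$
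\[
\langle A,viu^*\rangle=\re\tr(A^*viu^*)=0,\qquad
\langle A,uiv^*\rangle=\re(v^*A^*ui)=0.
\]
Hence $A$ is orthogonal to the position vector $viv^*$ and to the tangent vectors of $\mu(\CP^3)$ there, all of which have the form $uiv^*+viu^*$. For $v=(1,0)$ the matrices $A$ in question are $\mathrm{diag}(0,q)$ with $q\in\im\Ha$. By equivariance they form a space of dimension $3=9-6$ for every $v$, and so they fill the normal space in $S^9$. \qed

\subsection{Proof of Lemma \ref{lem:formula}}
Let $\tau\in\Hom_\C(\ell,\ell^\perp)$ and choose a unit vector $v\in\ell$. Since $\Ha=\C\oplus j\C$, there is a unique decomposition
\[
\tau(v)=vjt+s,\qquad t\in\C,\quad s\in\Ha^2,\quad s^*v=0.
\]
Define a real linear map on $\eta_\ell$ by
\begin{equation}\label{eq:Phi}
\Phi_\tau\bigl(c\,(v\otimes v)\bigr)=\bigl(s\,cj\,s^*,\ ct\bigr),\qquad c\in\C.
\end{equation}
The matrix $s\,cj\,s^*$ is skew-Hermitian because the quaternion $cj$ is purely imaginary, and it annihilates $v$ because $s^*v=0$. So it lies in $N_\ell$.

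Replace $v$ by $v\lambda$, where $\lambda\in\C$ and $|\lambda|=1$. Since $j\bar\lambda=\lambda j$ and $\bar\lambda j=j\lambda$, we have $\tau(v\lambda)=(v\lambda)j\lambda^2t+s\lambda$. Thus $v\otimes v$, $s$ and $t$ are replaced by $\lambda^2(v\otimes v)$, $s\lambda$ and $\lambda^2t$. With this choice, formula \eqref{eq:Phi} sends $c\lambda^2(v\otimes v)$ to
\[
\bigl(s\lambda\,cj\,\bar\lambda s^*,\ c\lambda^2t\bigr)=\bigl(s\,(c\lambda^2)j\,s^*,\ (c\lambda^2)t\bigr),
\]
which is also its image under the original choice. So $\Phi_\tau$ does not depend on $v$. It is continuous in $(\ell,\tau)$, because locally $v$ can be chosen continuously.

Finally, let $\tau\neq0$ and $c\neq0$. If $t\neq0$, then $ct\neq0$. Otherwise $s\neq0$, and the matrix $s\,cj\,s^*$ sends $s$ to $|s|^2s\,cj\neq0$. Hence $\Phi_\tau$ is injective. \qed

\end{document}
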